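\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\AB}{\mathcal{A}(B)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\title{On the positive lower envelopes of $r$-additive capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The level of a capacity in the MPH hierarchy is the least $k$ such that it is a maximum of games whose M\"obius transform is nonnegative and vanishes on sets of more than $k$ elements. It is a standard measure of complementarity in combinatorial auctions. Feige, Feldman, Immorlica, Izsak, Lucier and Syrgkanis conjectured in 2014 that $r$-additive capacities have level $O(r^2)$. We disprove this conjecture: there are 3-additive capacities on $n$ players which no capacity of level at most $c\ln n/\ln\ln n$ approximates within a ratio less than $n^{1/60}$. Using the achievable families of Grabisch and Miranda, we also locate the boundary of this phenomenon. For fixed $r$, the largest level of an $\ell$-monotone $r$-additive capacity is $r$ if $\ell\geq r-1$, and lies between $\Omega(\ln n/\ln\ln n)$ and $O(\ln n)$ otherwise. Finally, we prove the exact bound $\lceil r/2\rceil\lceil (r+1)/2\rceil$ conjectured by Feige et al.\ for symmetric capacities.
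\end{abstract}

\section{Introduction}
Let $v$ be a \emph{capacity} on a set $N$ of $n$ elements, that is, a monotone set function with $v(\emptyset)=0$. A \emph{positive lower envelope} of $v$ is a set function $\phi\leq v$ with nonnegative M\"obius transform such that $\phi(N)=v(N)$. One would like $\phi$ to be $k$-additive for a small $k$, meaning that its M\"obius transform lives on sets of at most $k$ elements \cite{gra97}. The least $k$ for which this can be achieved for $v$ and all its restrictions is the \emph{level} of $v$.

This notion appears in two fields. In cooperative game theory, additive envelopes are the core allocations of a cost game, and $k$-additive envelopes are the cost counterpart of the core of $k$-additive infinitely monotone games considered by Grabisch and Miranda \cite{grmi08}. In combinatorial auctions, capacities are valuations, and those of level at most $k$ form the class MPH-$k$ (maximum over positive hypergraphs) of Feige et al.\ \cite{fei15}. For this class, welfare can be approximated within a ratio $k+1$ using demand queries, simultaneous first price auctions have price of anarchy at most $2k$ \cite{fei15}, and posted prices are $O(k)$-competitive \cite{dut20}.

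Another measure of complementarity is the order of additivity of $v$ itself, called its hypergraph rank in the auction literature \cite{abr12}. An $r$-additive capacity with nonnegative M\"obius transform has level at most $r$. Substitutes, however, require negative coefficients, and the comparison of the two measures in this case is singled out in \cite{fei15} as a main open problem. It is conjectured there that every $r$-additive capacity has level $O(r^2)$. This is proved in \cite{fei15} for $r=2$, for capacities whose negative coefficients form a laminar family, and for symmetric capacities, for which an exact bound is also conjectured. We know of no later progress on either conjecture.

Is the level bounded by any function of $r$? If not, how fast can it grow with $n$, and which additional assumptions keep it bounded? We show that it is unbounded already for $r=3$, and for $r=4$ among convex capacities, even if a polynomial approximation ratio is allowed. More generally, for fixed $r$, the level of $\ell$-monotone $r$-additive capacities is bounded if and only if $\ell\geq r-1$. Below this threshold we determine its largest value up to a factor $O(\ln\ln n)$, a gap which we leave open. Grabisch and Tiwary \cite{grti26} recently found the same threshold for a different question, the complexity of recognizing $\ell$-monotonicity. The conjecture on symmetric capacities turns out to be true.

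Some of our upper bounds use the construction of \cite{grmi08}. An order on small subsets cuts the Boolean lattice into intervals, called achievable families, and a $k$-additive game is obtained by moving the M\"obius mass of each interval to its bottom element. We regard each interval as carrying a set function of its own. Building envelopes interval by interval gives the upper bounds for $\ell$-monotone capacities. On an auxiliary ground set, the same partition serves as bookkeeping for the mass lost in truncating a Fourier expansion in the counterexample.

Section \ref{sec:prel} fixes the notation and states the two conjectures. Section \ref{sec:fam} deals with achievable families. Section \ref{sec:lev} contains the upper bounds, the main result (Theorem \ref{th:main}), and the symmetric case.

\section{Preliminaries}\label{sec:prel}
We put $N:=\{1,\ldots,n\}$ and call its elements players. We write $[A,B]:=\{L\mid A\subseteq L\subseteq B\}$, and $\one_S$ is the indicator of $S$. Braces around small sets are often dropped. A \emph{game} is a set function $v:2^N\to\mathbb{R}$ with $v(\emptyset)=0$, and its \emph{subgames} are its restrictions to $2^U$, $U\subseteq N$. The function $u_L$ equals 1 on the supersets of $L$ and 0 elsewhere, so that $u_Lu_{L'}=u_{L\cup L'}$.

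Every set function has a unique expansion $f=\sum_{L\subseteq N}m^f(L)u_L$. The coefficients
\[
m^f(L)=\sum_{C\subseteq L}(-1)^{|L\setminus C|}f(C)
\]
form its \emph{M\"obius transform}. For disjoint sets $A$ and $X$, the iterated difference of $f$ along $A$ at $X$ is
\[
\Delta_Af(X):=\sum_{C\subseteq A}(-1)^{|A\setminus C|}f(X\cup C)=\sum_{L\in[A,A\cup X]}m^f(L).
\]
We say that $f$ is:
\begin{enumerate}
\item \emph{$r$-additive} if $m^f(L)=0$ for $|L|>r$. We always mean ``at most $r$-additive''; equivalently, $f(S)=F(\one_S)$ for a polynomial $F$ of degree at most $r$;
\item \emph{positive} if $m^f\geq0$;
\item \emph{submodular} if $\Delta_Af\leq0$ for $|A|=2$, or equivalently if $f(X\cup Y)+f(X\cap Y)\leq f(X)+f(Y)$ for all $X,Y$;
\item an \emph{$\ell$-monotone capacity} ($\ell\geq1$) if it is a game and $\Delta_Af\geq0$ for $1\leq|A|\leq\ell$;
\item \emph{symmetric} if $f(S)$ depends only on $|S|$.
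\end{enumerate}
Definition (iv) agrees with the usual one by \cite{chja89}. The case $\ell=1$ gives all capacities, and the case $\ell=2$ gives the convex (supermodular) ones.

A \emph{$k$-envelope} of $f$ is a positive $k$-additive set function $\phi\leq f$ which equals $f$ on the whole ground set. If $f$ is a game, so is $\phi$. The \emph{level} $\lev(v)$ of a capacity $v$ is the least $k\geq1$ such that $v$ is a pointwise maximum of positive $k$-additive games. We recall the following facts.

\begin{theorem}\label{th:fei}
\cite{fei15} Let $v$ be a capacity.
\begin{enumerate}
\item $\lev(v)\leq k$ if and only if every subgame of $v$ has a $k$-envelope.
\item If $m^v(L)\leq0$ for all $|L|>2$, then $\lev(v)\leq2$.
\item If $v$ is symmetric and $r$-additive, then $\lev(v)\leq3r^2$. For $r=3$ and $r=4$, the best bounds are $4$ and $6$.
\end{enumerate}
\end{theorem}

The hypotheses of all our upper bounds pass to subgames. By (i), it will therefore be enough to build an envelope of $v$ itself. The two conjectures of \cite[Sec.~2]{fei15} read as follows.

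\begin{conjecture}\label{conj:1}
Every $r$-additive capacity has level $O(r^2)$.
\end{conjecture}
\begin{conjecture}\label{conj:2}
Every symmetric $r$-additive capacity has level at most $\kappa_r:=\lceil\frac r2\rceil\lceil\frac{r+1}2\rceil$.
\end{conjecture}

\section{Achievable families and slices}\label{sec:fam}
Fix $j\geq1$, and order the nonempty subsets of at most $j$ elements by increasing value of $\sum_{i\in B}2^i$. This is the binary order of \cite{grmi08}. The \emph{achievable family} $\AB$ consists of the sets $L$ whose last subset in this order is $B$. These families partition $2^N\setminus\{\emptyset\}$.

The last subset of $L$ is $L$ itself if $|L|\leq j$, and consists of the $j$ largest elements of $L$ otherwise. Putting $B^\downarrow:=\{i\in N\mid i<\min B\}$, we recover the description of \cite[Sec.~3]{grmi08}:
\[
\AB=\{B\}\quad\text{if }|B|<j,\qquad \AB=[B,B\cup B^\downarrow]\quad\text{if }|B|=j.
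\]
For $|B|=j$, we call \emph{slice} of $f$ at $B$ the set function on $B^\downarrow$ given by $f_B(X):=\Delta_Bf(X)$. Clearly,
\begin{equation}\label{eq:slice}
m^{f_B}(L)=m^f(B\cup L),\qquad \Delta_Af_B(X)=\Delta_{A\cup B}f(X),
\end{equation}
and $f_B(B^\downarrow)$ is the total M\"obius mass of $\AB$.

\begin{proposition}\label{prop:dec}
For every set function $f$ and every $S\subseteq N$,
\begin{equation}\label{eq:dec}
f(S)=\sum_{|L|<j}m^f(L)u_L(S)+\sum_{|B|=j}u_B(S)f_B(S\cap B^\downarrow).
\end{equation}
\end{proposition}
\begin{proof}
In $f(S)=\sum_{L\subseteq S}m^f(L)$, group the terms with $|L|\geq j$ by achievable families. The members of $\AB$ contained in $S$ form the interval $[B,B\cup(S\cap B^\downarrow)]$ if $B\subseteq S$, and there are none otherwise.
\end{proof}

The games of \cite{grmi08} are obtained from (\ref{eq:dec}) by replacing each slice by the constant $f_B(B^\downarrow)$. We replace it by an envelope instead.

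\begin{proposition}\label{prop:lift}
Let $v$ be a $j$-monotone capacity. If every slice $v_B$, $|B|=j$, has a $t$-envelope, then $v$ has a $(j+t)$-envelope.
\end{proposition}
\begin{proof}
Let $\phi_B$ be a $t$-envelope of $v_B$, and put
\[
\phi(S):=\sum_{|L|<j}m^v(L)u_L(S)+\sum_{|B|=j}u_B(S)\phi_B(S\cap B^\downarrow).
\]
Since $m^v(L)=\Delta_Lv(\emptyset)\geq0$ for $|L|<j$, the function $\phi$ is positive and $(j+t)$-additive. Comparison with (\ref{eq:dec}) gives $\phi\leq v$ and $\phi(N)=v(N)$.
\end{proof}

\begin{example}
Take $n=3$, $j=2$ and $v=u_{12}+u_{13}+u_{23}-u_{123}$. The slices $v_{12}$ and $v_{13}$ are constant and equal to 1, while $v_{23}=1-u_1$ has the envelope 0. We obtain $\phi=u_{12}+u_{13}$.
\end{example}

As the example shows, slices need not be monotone. For submodular slices this does no harm.

\begin{proposition}\label{prop:sub}
Every nonnegative submodular set function has a 1-envelope.
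\end{proposition}
\begin{proof}
Let $f$ be such a function, say on $N$, and put $g(X):=\min_{Y\supseteq X}f(Y)$. Then $g$ is nonnegative and monotone, $g\leq f$, and $g(N)=f(N)$. It is also submodular: if $Y,Y'$ attain the minimum for $X,X'$, then
\[
g(X)+g(X')\geq f(Y\cup Y')+f(Y\cap Y')\geq g(X\cup X')+g(X\cap X').
\]
We take the classical marginal vector \cite{sha71}. With $N_i:=\{1,\ldots,i\}$, let
\[
\phi(X):=g(\emptyset)+\sum_{i\in X}\big(g(N_i)-g(N_{i-1})\big).
\]
Then $\phi$ is positive and $\phi(N)=g(N)$. By submodularity, the term of index $i$ is at most $g(X\cap N_i)-g(X\cap N_{i-1})$, whence $\phi\leq g$.
\end{proof}

\section{The level of $r$-additive capacities}\label{sec:lev}
\subsection{Upper bounds}
We begin with the case where the slices are submodular.

\begin{theorem}\label{th:pos}
Let $r\geq2$, and let $v$ be an $(r-1)$-monotone capacity such that $\Delta_Av\leq0$ for $|A|=r+1$. Then $\lev(v)\leq r$.
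\end{theorem}
\begin{proof}
Take $j=r-1$. By (\ref{eq:slice}), the slices of $v$ are nonnegative and submodular. Apply Prop.~\ref{prop:sub} and Prop.~\ref{prop:lift}.
\end{proof}

\begin{remark}
The condition on $\Delta_Av$ holds whenever $m^v(L)\leq0$ for all $|L|>r$, so the case $r=2$ contains Th.~\ref{th:fei} (ii). If $v$ is $r$-additive and $r\geq3$, the conclusion can also be derived from the extreme rays found in \cite{grti26}.
\end{remark}

For general capacities we need to bound the loss caused by removing players. The next result is a real-valued form of the quadratic bound on fractional block sensitivity \cite{kuta16}; see \cite{lozh23} for related results on bounded functions. The proof is that of Anshu, Ben-David and Kundu \cite{abk21}, adapted to our setting. We put $K:=\pi^2r^2/4$.

\begin{proposition}\label{prop:markov}
Let $v$ be an $r$-additive capacity. There is a nonnegative additive game $w$ with $w(N)=v(N)$ such that
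\[
v(N)-v(N\setminus A)\leq Kw(A),\quad\forall A\subseteq N.
\]
\end{proposition}
\begin{proof}
We may assume $v(N)=1$. The multilinear polynomial
\[
F(p):=1-\sum_Lm^v(L)\prod_{i\in L}(1-p_i)
\]
has degree at most $r$ and satisfies $F(\one_A)=1-v(N\setminus A)$. Hence $F(0)=0$, and $F$ maps $[0,1]^n$ into $[0,1]$.

Let $A_1,\ldots,A_t$ be subsets, not necessarily distinct, such that each player lies in at most $M$ of them, $M\geq1$. Put $d:=\lceil\frac\pi2\sqrt M\rceil$ and
\[
Q(s):=\tfrac12\Big(1-T_d\big(1-2s\sin^2\tfrac{\pi}{2d}\big)\Big),
\]
where $T_d(\cos\theta)=\cos d\theta$ is the Chebyshev polynomial. Then $Q(0)=0$ and $Q(1)=1$. Moreover $Q$ maps $[0,M]$ into $[0,1]$, because $M\sin^2\frac\pi{2d}\leq1$.

For $z\in\{0,1\}^t$, let $G(z)$ be the value of $F$ at the point with coordinates $Q(\sum_{b:\,i\in A_b}z_b)$, $i\in N$. Let $g(\tau)$ be the expectation of $G(z)$ when the $z_b$ are independent and equal to 1 with probability $\tau$. Then $g$ is a polynomial of degree at most $rd$ mapping $[0,1]$ into $[0,1]$. Since $G(0)=0$ and $G$ equals $F(\one_{A_b})$ at the $b$th unit vector, $g'(0)=\sum_bF(\one_{A_b})$.

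Markov's inequality states that a polynomial of degree at most $D$ mapping $[0,1]$ into itself has derivative at most $D^2$ there. Thus $\sum_bF(\one_{A_b})\leq r^2d^2$. Repeating every $A_b$ the same number of times, and letting this number tend to infinity, we get $\sum_bF(\one_{A_b})\leq KM$.

Now consider the linear program maximizing $\sum_{A\neq\emptyset}x_AF(\one_A)$ subject to $x\geq0$ and $\sum_{A\ni i}x_A\leq1$ for all $i$. It has a rational optimal solution, so its value is at most $K$ by the above. Duality gives a nonnegative additive game $w'$ with $w'(N)\leq K$ and $w'(A)\geq F(\one_A)$ for all $A$. Increase $w'$ until $w'(N)=K$, and take $w:=w'/K$.
\end{proof}

\begin{theorem}\label{th:up}
Let $1\leq\ell\leq r-2$. Every $\ell$-monotone $r$-additive capacity $v$ on $n$ players satisfies
\[
\lev(v)\leq r+\big\lceil5(r-\ell+1)^3\ln(2n)\big\rceil.
\]
\end{theorem}
\begin{proof}
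Suppose first that $\ell=1$. We may assume $v(N)=1$. At most $n^r$ M\"obius coefficients are nonzero and their sum is 1, so $m^v(T)\geq n^{-r}$ for some $T$ with $|T|\leq r$. Since $m^v(T)\leq2^rv(T)$ by monotonicity, $v(T)\geq(2n)^{-r}$.

Take $w$ from Prop.~\ref{prop:markov}, and put $t:=\lceil5r^3\ln(2n)\rceil$, so that $t\geq2Kr\ln(2n)\geq2K$. The game $\phi(S):=u_T(S)w(S)^t$ is positive and $(r+t)$-additive, and $\phi(N)=1$. To see that $\phi(S)\leq v(S)$, put $a:=w(N\setminus S)$.
\begin{enumerate}
\item If $Ka\leq\frac12$, then $\phi(S)\leq e^{-2Ka}\leq1-Ka\leq v(S)$.
\item If $Ka>\frac12$, then $\phi(S)\leq u_T(S)e^{-t/(2K)}\leq u_T(S)(2n)^{-r}\leq v(S)$.
\end{enumerate}

Suppose now that $\ell\geq2$, and take $j=\ell-1$ and $\rho:=r-\ell+1$. By (\ref{eq:slice}), each slice of $v$ is the sum of a nonnegative constant and a $\rho$-additive capacity. By the first case it has a $(\rho+\lceil5\rho^3\ln(2n)\rceil)$-envelope. Prop.~\ref{prop:lift} concludes the proof, as $j+\rho=r$.
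\end{proof}

\subsection{Capacities of unbounded level}
The following theorem shows that the dependence on $n$ in Th.~\ref{th:up} is necessary.

\begin{theorem}\label{th:main}
Let $r\geq3$. For every sufficiently large $n$, there is an $(r-2)$-monotone $r$-additive capacity $v$ on $n$ players, with $v(N)\geq1$, such that $\phi(N)\leq n^{-1/60}$ for every positive $k$-additive game $\phi\leq v$ with
\[
k\leq\frac{\ln n}{101\,r\ln\ln n}.
\]
In particular, Conjecture \ref{conj:1} fails for $r=3$.
\end{theorem}

We shall build a capacity together with a family of coalitions of very small total worth, such that any $k$ players lie in a common member of the family. We start from a positive form of degree $r$ on a large product space, which vanishes on certain sets defined by a single coordinate. We truncate its Fourier expansion, which nearly preserves monotonicity. The truncated form depends on few parameters, so it can be transferred to a small random sample of the space, and the sample is too sparse for any $k$ of its points to escape the family.

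Some of these ingredients are borrowed. The form is modelled on dictatorship tests \cite{has01}, the truncation is in the spirit of pseudo-calibration \cite{bar19}, and the sampling step is the empirical approximation of zonoids \cite{blm89}. We prove what we need of them.

\medskip
In this subsection $r$ is fixed and $n$ is large in terms of $r$. By Bertrand's postulate, there is a prime $q$ with $(\ln n)^{2r}\leq q\leq2(\ln n)^{2r}$. We put
\[
k:=\Big\lfloor\frac{\ln n}{50\ln q}\Big\rfloor,\qquad\varepsilon:=q^{-3k},\qquad\eta:=\frac{\varepsilon}{3r}.
\]
For large $n$ we have $q>r$ and
\begin{equation}\label{eq:par}
\frac{\ln n}{101\,r\ln\ln n}\leq k\leq\ln n,\qquad k^r\leq\sqrt q,\qquad q^{50k}\leq n<q^{50(k+1)}.
\end{equation}
It suffices to prove the theorem for this value of $k$.

Let $V:=\mathbb{F}_q^2$, and let $\Pi:=\{(t,t^2)\mid t\in\mathbb{F}_q\}\subseteq V$. Our product space is $\Omega:=V^J$ with $J:=\{1,\ldots,q\}$, and $\E$ denotes the uniform average. The characters of $\Omega$ are $\chi_\xi(\omega):=\exp(2\pi\mathrm{i}\,\xi\cdot\omega/q)$, $\xi\in\Omega$. We write $\supp\xi:=\{b\in J\mid\xi_b\neq0\}$.

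Let $h$ be equal to $q^q$ on $\Pi^J$ and to 0 elsewhere. Its Fourier expansion is $h=\sum_\xi c_\xi\chi_\xi$, where
\[
c_\xi=\prod_{b\in J}\gamma(\xi_b),\qquad\gamma(\alpha,\beta):=\frac1q\sum_{t\in\mathbb{F}_q}\exp\big(-2\pi\mathrm{i}(\alpha t+\beta t^2)/q\big).
\]
We have $\gamma(0,0)=1$ and $\gamma(\alpha,0)=0$ for $\alpha\neq0$. For $\beta\neq0$, the sum is a quadratic Gauss sum and $|\gamma(\alpha,\beta)|=q^{-1/2}$. Therefore
\begin{equation}\label{eq:coef}
c_0=1,\qquad|c_\xi|\leq q^{-|\supp\xi|/2}.
\end{equation}
For $x:\Omega\to[0,1]$, put $\hat x(\xi):=\E[x\chi_\xi]$. Parseval's identity gives $\sum_\xi|\hat x(\xi)|^2\leq1$. Expanding $h$, we get for all $a\in\Omega$ and $s\geq1$
\begin{equation}\label{eq:form}
\sum_{\xi\in\Omega}c_\xi\chi_\xi(a)\hat x(\xi)^s=\E\big[h(a+\omega^1+\cdots+\omega^s)\,x(\omega^1)\cdots x(\omega^s)\big]\geq0,
\end{equation}
where $\omega^1,\ldots,\omega^s$ are independent and uniform in $\Omega$.

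We keep only the frequencies in $\Xi:=\{\xi\mid|\supp\xi|<6k\}$. Each of them is a sum of $6k$ vectors having at most one nonzero coordinate in $V$, so
\[
R:=|\Xi|\leq(q^3)^{6k}=q^{18k}.
\]
Let $Y$ be the set of $y\in\mathbb{C}^\Xi$ with $y_{-\xi}=\overline{y_\xi}$ for all $\xi$. With the usual inner product, $Y$ is a real Euclidean space of dimension $R$. It contains the vectors $\psi(\omega):=(\chi_\xi(\omega))_{\xi\in\Xi}$, of norm $\sqrt R$. The set
\[
Z:=\big\{\E[x\psi]\ \big|\ x:\Omega\to[0,1]\big\}=\big\{(\hat x(\xi))_{\xi\in\Xi}\ \big|\ x:\Omega\to[0,1]\big\}
\]
is compact and convex, and lies in the unit ball of $Y$. The truncations of (\ref{eq:form}) are the real polynomials on $Y$ given by
\[
P_{s,a}(y):=\sum_{\xi\in\Xi}c_\xi\chi_\xi(a)y_\xi^s.
\]
Lastly, we call $I\subseteq V$ \emph{free} if no sum of $r$ elements of $I$, repetitions allowed, lies in $\Pi$. For $b\in J$ and $I\subseteq V$, we denote by $z^{b,I}\in Z$ the vector $\E[x\psi]$, where $x$ is the indicator of $\{\omega\mid\omega_b\in I\}$.

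\begin{proposition}\label{prop:trunc}
Let $2\leq s\leq r$, $a\in\Omega$, $z\in Z$ and $b\in J$.
\begin{enumerate}
\item $P_{s,a}(z)\geq-\varepsilon$.
\item If $y\in Y$ satisfies $\|y-z\|\leq\eta$ and $|y_\xi|\leq1$ for all $\xi$, then $|P_{s,a}(y)-P_{s,a}(z)|\leq\varepsilon$.
\item $P_{r,0}(z^{b,V})=1$, and $P_{r,0}(z^{b,I})=0$ whenever $I$ is free.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Write $z=\E[x\psi]$, and define a real set function $f$ on $J$ by
\[
m^f(L):=\sum_{\xi:\ \supp\xi=L}c_\xi\chi_\xi(a)\hat x(\xi)^s.
\]
By (\ref{eq:form}), $f(J)\geq0$. Prop.~\ref{prop:dec}, applied on $J$ with $j=6k$, gives
\[
f(J)=P_{s,a}(z)+\sum_{|B|=6k}f_B(B^\downarrow).
\]
Every member of $\AB$ has at least $6k$ elements. Using (\ref{eq:coef}), $|\hat x(\xi)|\leq1$ and $s\geq2$, we can bound the mass of this family by
\[
|f_B(B^\downarrow)|\leq q^{-3k}\sum_{\xi:\ \supp\xi\in\AB}|\hat x(\xi)|^2.
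\]
The families are disjoint, so these bounds add up to at most $q^{-3k}=\varepsilon$.

(ii) Since $|y_\xi|,|z_\xi|\leq1$ and $s\geq2$, we have $|y_\xi^s-z_\xi^s|\leq s(|y_\xi|+|z_\xi|)|y_\xi-z_\xi|$. By the Cauchy--Schwarz inequality, the difference is at most $s(\|y\|+\|z\|)\eta\leq3r\eta=\varepsilon$.

(iii) If $x$ depends only on $\omega_b$, then $\hat x(\xi)=0$ unless $\supp\xi\subseteq\{b\}$. Hence $P_{r,0}(z^{b,I})$ equals the whole sum (\ref{eq:form}) with $s=r$ and $a=0$. For $I=V$ this is $\E h=1$. If $I$ is free and $\omega^1_b,\ldots,\omega^r_b\in I$, then $h(\omega^1+\cdots+\omega^r)=0$, so the expectation vanishes.
\end{proof}

We now attach a point $\omega^i\in\Omega$ to each player $i\in N$. For $p\in[0,1]^n$, $b\in J$ and $I\subseteq V$, we put
\[
y(p):=\frac1n\sum_{i\in N}p_i\psi(\omega^i),\qquad S_{b,I}:=\{i\in N\mid\omega^i_b\in I\}.
\]
All coordinates of $y(p)$ have modulus at most 1.

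\begin{proposition}\label{prop:sample}
For large $n$, the points $\omega^1,\ldots,\omega^n$ can be chosen so that:
\begin{enumerate}
\item for every $p\in[0,1]^n$, the distance from $y(p)$ to $Z$ is at most $\eta$;
\item $\|y(\one_{S_{b,I}})-z^{b,I}\|\leq\eta$ for all $b\in J$ and $I\subseteq V$;
\item every nonempty $T\subseteq N$ with $|T|\leq k$ is contained in some $S_{b,I}$ with $I$ free and $1\leq|I|\leq k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Draw the points independently and uniformly. We show that each property fails with probability tending to 0.

(i) Write $t^+:=\max(t,0)$. For $\theta\in Y$ we have $\max_{z\in Z}\langle\theta,z\rangle=\E[\langle\theta,\psi\rangle^+]$. Since $Z$ is compact and convex, the distance from $y(p)$ to $Z$ is
\[
\max_{\|\theta\|\leq1}\Big(\langle\theta,y(p)\rangle-\E[\langle\theta,\psi\rangle^+]\Big)\leq\max_{\|\theta\|\leq1}G(\theta),
\]
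where
\[
G(\theta):=\frac1n\sum_{i\in N}\langle\theta,\psi(\omega^i)\rangle^+-\E[\langle\theta,\psi\rangle^+].
\]
The function $G$ does not depend on $p$, and is $2\sqrt R$-Lipschitz. By the usual volume bound, the unit ball has an $\eta/(4\sqrt R)$-net with at most $(12\sqrt R/\eta)^R$ points. It suffices that $G\leq\eta/2$ on this net.

For fixed $\theta$ in the ball, the variables $\langle\theta,\psi(\omega^i)\rangle^+$ are independent and lie in $[0,\sqrt R]$. By Hoeffding's inequality, $G(\theta)>\eta/2$ has probability at most $\exp(-n\eta^2/(2R))$. Using $R\leq q^{18k}$ and (\ref{eq:par}), we see that (i) fails with probability at most
\[
\exp\Big(q^{18k}\ln(36rq^{12k})-\frac{q^{26k}}{18r^2}\Big)\longrightarrow0.
\]

(ii) For $b\in J$ and $g\in V$, put $\delta_{b,g}:=y(\one_{S_{b,\{g\}}})-z^{b,\{g\}}$. This is an average of $n$ independent centered vectors, and the expectation of $\|\delta_{b,g}\|^2$ is at most $R/(nq^2)$. Hence $D:=\sum_{b,g}\|\delta_{b,g}\|^2$ has expectation at most $qR/n$. For all $b$ and $I$,
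\[
\|y(\one_{S_{b,I}})-z^{b,I}\|^2=\Big\|\sum_{g\in I}\delta_{b,g}\Big\|^2\leq q^2D.
\]
So (ii) fails with probability at most $q^3R/(n\eta^2)\leq9r^2q^{3-26k}$, which tends to 0.

(iii) Fix $T$ and $b$, and let $I:=\{\omega^i_b\mid i\in T\}$, so that $T\subseteq S_{b,I}$. For any $i_1,\ldots,i_r\in T$, the sum $\omega_b^{i_1}+\cdots+\omega_b^{i_r}$ is uniform in $V$, because the multiplicities are at most $r<q$. It lies in $\Pi$ with probability $1/q$. Thus $I$ fails to be free with probability at most $k^r/q\leq q^{-1/2}$. These events are independent for the $q$ values of $b$, and there are at most $n^k$ sets $T$. So (iii) fails with probability at most $n^kq^{-q/2}$. This tends to 0, since $n^k\leq\exp((\ln n)^2)$ and $q\geq(\ln n)^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose the points as in Prop.~\ref{prop:sample}, and define
\[
F(p):=P_{r,0}(y(p))+2\varepsilon\Big(\Big(1+\frac1n\sum_{i\in N}p_i\Big)^r-1\Big),\qquad v(S):=F(\one_S).
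\]
As $F$ is a real polynomial of degree at most $r$ and $F(0)=0$, $v$ is an $r$-additive game.

We first check that $v$ is an $(r-2)$-monotone capacity. Let $A\subseteq N$ with $1\leq|A|\leq r-2$, and put $s:=r-|A|\geq2$ and $a:=\sum_{i\in A}\omega^i$. Differentiating once with respect to each $p_i$, $i\in A$, and using $\prod_{i\in A}\chi_\xi(\omega^i)=\chi_\xi(a)$, we obtain
\[
\partial_AF(p)=\frac{r!}{s!\,n^{|A|}}\Big[P_{s,a}(y(p))+2\varepsilon\Big(1+\frac1n\sum_{i\in N}p_i\Big)^s\Big].
\]
By Prop.~\ref{prop:sample} (i) and Prop.~\ref{prop:trunc} (i) and (ii), $P_{s,a}(y(p))\geq-2\varepsilon$ for all $p\in[0,1]^n$. Hence $\partial_AF\geq0$ on $[0,1]^n$. Now $\Delta_Av(X)$ is the integral of $\partial_AF$ over the face of the cube on which $p$ agrees with $\one_X$ outside $A$. So $\Delta_Av(X)\geq0$, as required.

Next we estimate the worth of the coalitions $S_{b,I}$, among which is $N=S_{b,V}$. By Prop.~\ref{prop:sample} (ii) and Prop.~\ref{prop:trunc} (ii) and (iii),
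\begin{align*}
v(N)&\geq1-\varepsilon+2\varepsilon(2^r-1)\geq1,\\
v(S_{b,I})&\leq\varepsilon+2\varepsilon(2^r-1)\leq2^{r+1}\varepsilon\quad\text{if $I$ is free.}
\end{align*}

Finally, let $\phi\leq v$ be a positive $k$-additive game. Let $\mathcal{I}$ be the set of pairs $(b,I)$ with $I$ free and $1\leq|I|\leq k$, so that $|\mathcal{I}|\leq q^{2k+1}$. By Prop.~\ref{prop:sample} (iii), each set $T$ with $m^\phi(T)\neq0$ lies in $S_{b,I}$ for some $(b,I)\in\mathcal{I}$. Since $m^\phi\geq0$,
\[
\phi(N)\leq\sum_{(b,I)\in\mathcal{I}}\phi(S_{b,I})\leq\sum_{(b,I)\in\mathcal{I}}v(S_{b,I})\leq2^{r+1}q^{1-k}.
\]
By (\ref{eq:par}), the last quantity is at most $2^{r+1}q^2n^{-1/50}$. As $q\leq2(\ln n)^{2r}$, this is at most $n^{-1/60}$ for large $n$.
\end{proof}

\begin{remark}
Th.~\ref{th:main} also rules out approximate versions of Conjecture \ref{conj:1}. Suppose that $v'\leq v\leq\rho v'$, where $v'$ is a capacity of level at most $k$. A $k$-envelope of $v'$ lies below $v$, so $v'(N)\leq n^{-1/60}$ and $\rho\geq n^{1/60}$.
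\end{remark}

Theorems \ref{th:pos}, \ref{th:up} and \ref{th:main} combine as follows. For the lower bound in (i), note that $u_L$ has level $r$ when $|L|=r$.

\begin{corollary}
Fix $r\geq2$ and $\ell\geq1$. Let $\Lambda(n)$ be the largest level of an $\ell$-monotone $r$-additive capacity on $n$ players.
\begin{enumerate}
\item If $\ell\geq r-1$, then $\Lambda(n)=r$ for all $n\geq r$.
\item If $\ell\leq r-2$, then for all large $n$,
\[
\frac{\ln n}{101\,r\ln\ln n}<\Lambda(n)\leq r+\big\lceil5(r-\ell+1)^3\ln(2n)\big\rceil.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Conjecture \ref{conj:1} would have given an $O(r^2)$-approximation of welfare for bidders $b$ with $r$-additive capacities $v_b$. This consequence remains true. The configuration LP maximizes $\sum_{b,S}x_{b,S}v_b(S)$ subject to $x\geq0$, $\sum_Sx_{b,S}\leq1$ for each bidder $b$, and $\sum_b\sum_{S\ni i}x_{b,S}\leq1$ for each item $i$. It can be solved with demand queries (see \cite{fei15}). Let each bidder $b$ independently request $S$ with probability $x_{b,S}/(2K)$, and receive the items of $S$ that nobody else requests. Given $S$, each of its items is lost with probability at most $1/(2K)$. By Prop.~\ref{prop:markov} applied to the subgame on $S$, the bidder keeps at least $v_b(S)/2$ in expectation. The expected welfare is thus at least the value of the LP divided by $4K=\pi^2r^2$.
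\end{remark}

\subsection{Symmetric capacities}
It remains to treat Conjecture \ref{conj:2}. The envelope below, and the reduction to the removal of one player, come from \cite{fei15}. We obtain the exact constant by averaging over random subsets, which yields a polynomial that is monotone on a whole interval.

We use two classical quadrature formulas on $[0,1]$ \cite[25.4.31--32]{abst64}. Radau's formula, for $r=2s+1$, has the node 1 and $s$ interior nodes $\tau_1,\ldots,\tau_s$. Lobatto's formula, for $r=2s+2$, has the nodes 0, 1 and $s$ interior nodes, denoted in the same way. Both have positive weights and are exact up to degree $r-1$. The weight of the node 1 is $1/(s+1)^2$ and $1/((s+1)(s+2))$ respectively, that is, $1/\kappa_r$. Applied to $g'$, they give the classical inequality
\begin{equation}\label{eq:luk}
g'(1)\leq\kappa_r\,(g(1)-g(0))
\end{equation}
for every polynomial $g$ of degree at most $r$ which is nondecreasing on $[0,1]$. Equality holds if $g'(\tau)$ is $\prod_i(\tau-\tau_i)^2$ for odd $r$, or $\tau\prod_i(\tau-\tau_i)^2$ for even $r$.

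\begin{theorem}
Every symmetric $r$-additive capacity has level at most $\kappa_r$. For every $r$, this bound is attained for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Write $\kappa:=\kappa_r$, and let $v_j$ be the worth of a coalition of $j$ players. For $|U|=j\geq1$, consider
\[
g(\tau):=\sum_{L\subseteq U}m^v(L)\tau^{|L|}.
\]
This is the expected worth of a random subset of $U$ containing each player independently with probability $\tau$. So $g$ is nondecreasing on $[0,1]$, has degree at most $r$, and satisfies $g(0)=0$ and $g(1)=v_j$. Moreover,
\[
g'(1)=\sum_{L\subseteq U}|L|m^v(L)=\sum_{i\in U}\big(v(U)-v(U\setminus i)\big)=j(v_j-v_{j-1}).
\]
By (\ref{eq:luk}), $v_{j-1}\geq(1-\kappa/j)v_j$. If $n\geq\kappa$, multiplying these inequalities gives
\[
v_j\geq v_n\binom j\kappa\Big/\binom n\kappa,\qquad\kappa\leq j\leq n.
\]
Hence $v_n\binom n\kappa^{-1}\sum_{|L|=\kappa}u_L$ is a $\kappa$-envelope of $v$. If $n<\kappa$, then $v_nu_N$ is one.

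Conversely, let $g$ give equality in (\ref{eq:luk}), normalized by $g(0)=0$ and $g(1)=1$. Then $v(S):=g(|S|/n)$ is a symmetric $r$-additive capacity. If $\phi$ is a $k$-envelope of $v$, then
\[
n\big(1-g(1-\tfrac1n)\big)\leq\sum_{i\in N}\big(\phi(N)-\phi(N\setminus i)\big)=\sum_L|L|m^\phi(L)\leq k.
\]
The left-hand side tends to $g'(1)=\kappa$. Since $k$ is an integer, $k\geq\kappa$ for large $n$.
\end{proof}

\end{document}
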